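# A length–area proof of finite algebraic torsion in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreno proved that certain contact manifolds $Y\times\Sigma$, in any odd dimension, have finite nonzero algebraic torsion, and that Giroux torsion implies algebraic 1-torsion. We give a short proof of both theorems, including twisted coefficients. For one explicit contact form, an elementary inequality classifies the holomorphic curves of small action, proves that the curves to be counted are regular, and compares their signs.

## 1. Introduction

Let $(M^{2n+1},\xi)$ be a closed cooriented contact manifold, $\Omega$ a closed 2-form, and $\Lambda=\mathbb R[H_2(M;\mathbb R)/\ker\Omega]$. Symplectic field theory (SFT) associates to a nondegenerate contact form a complex $(\mathcal A[[\hbar]],D)$. Here $\mathcal A$ is the free graded-commutative $\Lambda$-algebra with one generator $q_\gamma$ for each good Reeb orbit. A connected index 1 curve in $\mathbb R\times M$ of genus $h$ and class $d$, with distinct simple positive ends $\gamma_1,\dots,\gamma_s$ and negative ends $\Gamma$, contributes
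$$\pm z^d\,\hbar^{h+s-1}\,q_\Gamma\,\partial_{q_{\gamma_1}}\cdots\partial_{q_{\gamma_s}}$$
to $D$, up to a combinatorial factor which equals 1 for all curves counted below.

Following Latschev and Wendl [LW], $M$ has *$\Omega$-twisted algebraic $k$-torsion* if $\hbar^k$ is exact. The least such $k$ for $\Omega=0$ is $AT(M,\xi)$. A contact structure is *hypertight* if it has a contact form without contractible Reeb orbits.

Let $Y^{2n-1}$ be closed and connected, and suppose $Y\times[-1,1]$ is a Liouville domain with boundary contact forms $\alpha_\pm$. For $g\ge k\ge1$, divide the surface $\Sigma$ of genus $g$ along $k$ circles into a connected planar surface $\Sigma_-$ and a connected surface $\Sigma_+$ of genus $g-k+1$. These data determine a contact structure $\xi_k$ on $Y\times\Sigma$, recalled in §2.

**Theorem A** ([Mo, Theorem 1.4] and its twisted refinement).

1. *$(Y\times\Sigma,\xi_k)$ has $\Omega$-twisted algebraic $(k-1)$-torsion whenever $\Omega$ vanishes on $H_1(Y)\otimes H_1(S^1)$ for each dividing circle $S^1$. In particular $AT\le k-1$.*
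2. *If $k\ge2$ and $(Y,\ker\alpha_\pm)$ are hypertight, then $\xi_k$ is hypertight. In particular it is tight and $AT>0$.*

A contact manifold has *Giroux torsion* [MNW] if it contains $Y\times[0,2\pi]\times S^1$ with the contact structure defined by
$$\lambda_{GT}=\tfrac{1+\cos\rho}{2}\,\alpha_++\tfrac{1-\cos\rho}{2}\,\alpha_-+\sin\rho\,d\theta ,$$
where $(\alpha_+,\alpha_-)$ is a Liouville pair on $Y$.

**Theorem B** ([Mo, Theorem 1.7], conjectured in [MNW]). *Giroux torsion implies $\Omega$-twisted algebraic 1-torsion for every $\Omega$ vanishing on $H_1(Y)\otimes H_1(S^1)$.*

### Earlier proofs

In dimension three these results are due to Latschev and Wendl [LW], building on [We2].

Moreno's proof starts from a Morse–Bott stable Hamiltonian structure. It obtains uniqueness of curves from four-dimensional intersection theory and Bourgeois's gluing of cascades [Bo]. It obtains regularity from Floer theory and automatic transversality, and then perturbs to nondegenerate contact data. Moreno and Zhou [MZ] reformulated Theorem B in rational SFT.

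Zhou [Z1] recently recovered most known torsion computations from the functoriality of SFT under non-exact and surgery cobordisms to simpler examples. He also constructed examples with torsion exactly $k$.

### What is new

The contribution is the proof. We work with a single contact form whose short orbits are already nondegenerate. We choose $J$ so that holomorphic curves of small action project to solutions of a Floer-type equation, with the $\mathbb R$-coordinate as time. A length–area inequality (Lemma 1) then gives uniqueness in every genus. Its linear case gives regularity and signs.

The proof uses no stable Hamiltonian structures, Morse–Bott gluing, intersection theory, automatic transversality or non-exact cobordisms, and it quotes no result of [Mo]. We do not treat the separate five-dimensional results of [Mo] on the absence of Giroux torsion.

The foliation by pages and the primitive of $\hbar^{k-1}$ are those of [We2, LW, Mo]. Cylinders over gradient lines go back to [Bo, Si]. Lemma 1 combines the idea of Salamon and Zehnder's argument for small Hamiltonians [SZ] with the classical length–area method. Slicing curves by the $\mathbb R$-coordinate is familiar from [FH].

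### Foundations

As in [LW, Mo], the statements about $D$ presuppose the abstract perturbation scheme of full SFT. Sections 3–5 do not depend on it. We use the same two properties as those papers.

* **(S1)** If the orbits of $\lambda$ of period $<T$ are nondegenerate, then $D$ is defined on the subspace $\mathcal A(\lambda,T)[[\hbar]]$ generated by monomials of total period $<T$. If $\lambda'<\lambda$ is another such form for $\xi$, there is a $\Lambda[[\hbar]]$-linear chain map $\mathcal A(\lambda,T)[[\hbar]]\to\mathcal A(\lambda',T)[[\hbar]]$ fixing 1. So torsion can be verified in a truncated complex.
* **(S2)** A compactified moduli space that is empty, or consists of regular unbroken index 1 curves, contributes its signed count.

A holomorphic building may also carry *ghosts*, that is, constant components of positive genus. Ghosts occur equally for the data of [Mo], but are not discussed there. If they are disregarded, (S1) and (S2) suffice. We account for them using the standard localization principle; compare [Z2] for polyfolds and [Pa, §8].

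* **(S3)** Suppose a circle acts on an open set $U\subset M$ preserving $\lambda$ and $J$. Consider a collection of moduli spaces of buildings in $\mathbb R\times U$, closed under breaking, each of which is regular or has only finite stabilizers. Then perturbations can be chosen so that those of the second kind count zero.

## 2. Reduction to one local theorem

Write $S^1=\mathbb R/\mathbb Z$. Let $V=V_1\sqcup\dots\sqcup V_k$ be a union of connected $2n$-dimensional Liouville domains, with Liouville form $\mu$ and $\omega=d\mu$. On a collar $\{r\le0\}$ of $\partial V$ we have $\mu=e^r\alpha$. The *spines* are the manifolds $V_i\times S^1$ with contact structure $\ker(\mu+d\theta)$.

A *paper* is a product $Y\times P$ with contact structure $\ker(\alpha+\beta)$. Here $(Y,\alpha)$ is a closed connected contact manifold. The surface $P$ is compact and connected, with a Liouville form $\beta$ equal to $e^td\theta$ on a collar $\{t\le0\}$ of $\partial P$.

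Glue each boundary component of each spine to a boundary component of a paper with the same $(Y,\alpha)$, setting $t=-r$. The contact structures match because $e^r\alpha+d\theta=e^r(\alpha+e^td\theta)$. Call a paper

* *full* if it has exactly $k$ boundary components, one on each spine;
* *free* if it has an unglued boundary component.

The union $N$ is a *spinal domain* if every paper is full or free.

**Theorem C.** *Let $(M,\xi)$ contain a spinal domain $N$ with $k$ spines, possibly with $N=M$. Suppose $N$ has a full paper $Y_0\times P_0$ with $P_0$ planar. Suppose also that $V_1\times S^1$ meets a paper $Y_1\times P_1$ that is free or has positive genus. Then $M$ has $\Omega$-twisted algebraic $(k-1)$-torsion for every $\Omega$ vanishing on $H_1(V_i)\otimes H_1(S^1)$ for all $i\geq 2$.*

*Proof of Theorem A(1).* The manifold $(Y\times\Sigma,\xi_k)$ is the spinal domain with $V_i=Y\times[-1,1]$ and the two full papers $Y\times\Sigma_\pm$. In [Mo, §3.1] it is presented as a hypersurface with rounded corners in a Liouville manifold. Projecting along the Liouville field to the unrounded hypersurface gives our description, up to a deformation of $\mu$, which is immaterial by Gray's theorem. Apply Theorem C with $P_0=\Sigma_-$ and $P_1=\Sigma_+$. ∎

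*Proof of Theorem B.* We may assume $Y$ connected. By Moser's argument the contact embedding extends slightly beyond $\rho\in[0,2\pi]$. Near $\rho_0\in\{0,\pi,2\pi\}$ we have
$$\lambda_{GT}=\alpha_\pm\pm(\rho-\rho_0)\,d\theta+O\big((\rho-\rho_0)^2\big).$$
Cutting off the remainder near $\rho_0$ is a $C^1$-small change. By Gray's theorem we may therefore assume that it vanishes for $|\rho-\rho_0|\le2\delta$, for some small $\delta$.

The three regions $|\rho-\rho_0|\le\delta$ are now papers with $P$ an annulus: divide the form by $\delta$. The two regions between them are spines: divide by the absolute value of the coefficient of $d\theta$, and reverse $\theta$ where that coefficient is negative. The middle paper is full and the outer two are free. Apply Theorem C with $k=2$. ∎

We prove Theorem C in §§3–6 and Theorem A(2) in §7.

## 3. The length–area lemma

Let $S$ be a Riemann surface with a conformal metric, and let $a:S\to\mathbb R$ be smooth and proper. For a regular value $c$, orient $S_c=a^{-1}(c)$ as the boundary of $\{a\le c\}$. Say that $a$ has *flux at most $A$* if $\int_{S_c}|da|\le A$ for all regular $c$. Functions on curves are integrated with respect to arc length.

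**Lemma 1.** *Let $a$ have flux at most $A$. Let $f\ge0$ be continuous, and let $\eta,\kappa$ be smooth 1-forms such that*

1. *$f^2\,d\mathrm{area}=d\eta+da\wedge\kappa$;*
2. *$\int_{S_c}\eta\to0$ as $|c|\to\infty$;*
3. *$\left|\int_C\kappa\right|\le K\left(\int_Cf\right)^2$ for every component $C$ of a regular level.*

*If $KA<1$, then $f\equiv0$.*

*Proof.* By hypothesis 3 and Cauchy–Schwarz,
$$\Big|\int_{S_c}\kappa\Big|\le K\Big(\int_{S_c}f\Big)^2\le KA\int_{S_c}\frac{f^2}{|da|}.$$
Put $E(b)=\int_{|a|\le b}f^2\,d\mathrm{area}$ and integrate over $c\in[-b,b]$. Sard's theorem and the coarea formula give $\big|\int_{|a|\le b}da\wedge\kappa\big|\le KA\,E(b)$. By Stokes' theorem, for regular values $\pm b$,
$$(1-KA)\,E(b)\le\int_{S_b}\eta-\int_{S_{-b}}\eta .$$
The right side tends to 0 as $b\to\infty$. ∎

Hypothesis 1 will arise as follows. Let $v$ map $S$ to a symplectic manifold with a compatible almost complex structure, and let $W$ be a vector field along $v$. Suppose $\sigma=dv+W\,da$ is complex linear, and put $f=|\sigma(e)|$ for any unit vector $e$. Expanding $f^2=\omega(\sigma e,\sigma je)$ gives
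$$f^2\,d\mathrm{area}=v^*\omega+da\wedge\omega(W,dv).\tag{1}$$
Along a level curve $C$ we have $\sigma=dv$, so $\int_Cf$ is the length of the loop $v|_C$.

**Corollary 2.** *Let $a$ have flux at most $A$. Let $B:S\to\mathrm{End}_{\mathbb R}(\mathbb C^n)$ be smooth and locally constant on regular levels, with $A\sup\|B\|<1$. Let $\zeta:S\to\mathbb C^n$ satisfy $\int_{S_c}\omega_0(\zeta,d\zeta)\to0$ as $|c|\to\infty$. If $d\zeta-B\zeta\,da$ is complex linear, then it vanishes.*

*Proof.* Use (1) with $v=\zeta$ and $W=-B\zeta$, and take $\eta=\frac12\omega_0(\zeta,d\zeta)$. If the loop $\zeta|_C$ has length $L$ and passes through $\zeta_0$, then
$$\Big|\int_C\omega_0(B\zeta,d\zeta)\Big|=\Big|\int_C\omega_0\big(B(\zeta-\zeta_0),d\zeta\big)\Big|\le\|B\|L^2 .$$
So Lemma 1 applies. ∎

## 4. The contact form and the almost complex structure

### Morse data

Choose a Morse function $H:V\to(0,1]$ equal to $e^r$ near $\partial V$. Choose an $\omega$-compatible $J_V$ that is cylindrical near $\partial V$. This means that $J_V\partial_r=R_\alpha$ and that $J_V$ restricts on $\ker\alpha$ to a complex structure $J_Y$, fixed once for each paper. Put $X=J_V\nabla H$, so that $\iota_X\omega=-dH$.

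A *trajectory* is a flow line of $-\nabla H$. We arrange the following.

* **(M1)** For $i\ge2$, $H$ has exactly one local minimum $m_i$ in $V_i$.
* **(M2)** The highest critical point $x$ in $V_1$ has index $2n-1$. The two trajectories converging to $x$ start at a point $y_0\in Y_0$ and at a point of $Y_1$.
* **(M3)** The flow is Morse–Smale. For $i\ge2$, the trajectory in $V_i$ starting at $y_0\in Y_0\subset\partial V_i$ converges to $m_i$.

Property (M1) is the usual cancellation of 0-handles [Mi]. For (M2), build $V_1$ from a collar of its boundary, starting with a 1-handle along an arc from $Y_0$ to $Y_1$. Let $-H$ be a corresponding Morse function.

Property (M3) holds after a small perturbation of $J_V$. Indeed, away from the critical points and the boundary, any vector field $W$ with $dH(W)>0$ is the gradient for a compatible structure, namely one with $J_VW=X$. So we can make the flow Morse–Smale. The stable manifolds of the non-minima have positive codimension, so almost every point of $Y_0$ flows to $m_i$ in every $V_i$ with $i\geq2$. A further perturbation in $V_1$ moves $y_0$ to such a point.

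These data are now fixed. **The letter $K$ denotes constants that depend only on them**, and not on the small parameter $\varepsilon$ introduced next.

### The contact form

After deforming $\beta$ relative to the boundary, we may assume that $\beta=-d\phi\circ j_0$, where $\phi=e^t$ and $j_0\partial_t=\partial_\theta$ on a collar of $\partial P$. To obtain such a strictly subharmonic $\phi$, take a smoothed maximum of $e^t$ and a strictly subharmonic function close to a constant slightly below 1.

Put
$$\lambda=H^{-1}(\mu+\varepsilon\,d\theta)\ \text{ on spines},\qquad \lambda=\alpha+\varepsilon\beta\ \text{ on papers}.\tag{2}$$
These formulas match because $H=e^r=e^{-t}$ near the interfaces.

Near each unglued boundary component, replace the coefficient $\varepsilon e^t$ of $d\theta$ by a function with positive derivative that equals $e^t$ near $t=0$. Then extend $\lambda$ outside $N$ by a fixed contact form for $\xi$. In a free paper, the surface $P$ now has $d\lambda$-area at least 1. Linear interpolation to the case $\varepsilon=1$ and Gray's theorem show that $\ker\lambda$ is isotopic to $\xi$.

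The Reeb field is
$$R=X+\varepsilon^{-1}\big(H-\mu(X)\big)\partial_\theta\ \text{ on spines},\qquad R=R_\alpha\ \text{ on papers}.\tag{3}$$
Each critical point $p$ gives an orbit $\gamma_p=\{p\}\times S^1$ of period $\varepsilon/H(p)$. The linearized flow along it is $\exp(\tau J_V\mathrm{Hess}_pH)$.

The periods of the nonconstant closed orbits of a smooth vector field on a compact manifold have a positive lower bound [Yo]. Apply this to $X$, to the fields $R_\alpha$, and to the Reeb field outside $N$. We get $T>0$, independent of $\varepsilon$, such that every orbit of period $<T$ is a nondegenerate cover of some $\gamma_p$. For small $\varepsilon$, in a constant frame of $T_pV$,
$$\mathrm{CZ}(\gamma_p)=n-\operatorname{ind}p.\tag{4}$$

Put $A=k\varepsilon/\min H$. We take $\varepsilon$ so small that $A<\min(T,1)$, and that $KA<1$ for the finitely many constants $K$ below.

### The almost complex structure

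We extend the coordinate $r=-t$ to a function $r:P\to[0,1]$, and choose a complex structure $j$ on $P$, so that
$$dr\circ j=\varepsilon\beta.\tag{5}$$
Off the collar, take $r=\frac12-\varepsilon\phi$ and $j=j_0$. On the collar, let $r(t)$ interpolate from $\frac12-\varepsilon e^t$ to $-t$ with $r'<0$, and put $j\partial_t=-\dfrac{r'}{\varepsilon e^t}\,\partial_\theta$.

Let $N'$ be the union of the spines and the full papers. Define a map $\pi$ on $N'$ as follows. On spines it is the projection to $V$. On a full paper it is
$$\pi(y,w)=(r(w),y)\in[0,1]\times Y .$$
We regard $[0,1]\times Y$ as a continuation of each of the $k$ adjacent collars of $V$. On it $\mu=e^r\alpha$, $H=e^r$, $\nabla H=\partial_r$, $X=R_\alpha$, and $J_V$ is cylindrical. The target of $\pi$ is thus branched, but all data agree on the branches. The target and its data are independent of $\varepsilon$.

Let $a$ be the $\mathbb R$-coordinate on $\mathbb R\times M$. Put $J\partial_a=R$, and define $J$ on $\ker\lambda$ as follows:

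* on spines, lift $J_V$;
* on papers, take $J_Y$ on $\ker\alpha$ and the lift of $j$ on $\ker\lambda\cap(\mathbb RR_\alpha\oplus TP)$;
* outside $N$, take any compatible extension.

By (5), the lift $e-\varepsilon\beta(e)R_\alpha$ of $e\in TP$ is sent by $d\pi$ to $dr(e)\partial_r-dr(je)R_\alpha$. This expression is complex linear in $e$, so $d\pi|_{\ker\lambda}$ is complex linear. The same computation shows that $J$ is smooth across every interface.

Moreover $d\pi(R)=X=J_V\nabla H$. This gives the key property of the construction:
$$\nu:=d\pi+\nabla H\,da\quad\text{is complex linear on }T(\mathbb R\times N').\tag{6}$$

### The leaves

The map $\nu$ is surjective, so $\ker\nu$ is a field of complex lines. On a full paper it is given by $dy=0$ and $d(a+r)=0$. On a spine it is spanned by $\partial_\theta$ and $\partial_a-\nabla H$. It therefore integrates to a foliation by embedded holomorphic curves, of three kinds.

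* **Cylinders** $\{(a,\ell(a)):a\in\mathbb R\}\times S^1$, where $\ell$ is a trajectory from a critical point $p_-$ to a critical point $p_+$, possibly constant. The positive end is $\gamma_{p_+}$ and the negative end is $\gamma_{p_-}$.
* **Pages**. A page is a graph $a=c-r$ over $\{y\}\times P$ in a full paper, continued by the $k$ half-cylinders over the trajectories starting at $y$. It has one positive end in each spine and no negative end.
* Half-cylinders with boundary on a free paper.

Over a trajectory there are holomorphic coordinates $(s,\vartheta)$ with $\partial_\vartheta=\partial_\theta$ and $da/ds=\lambda(\partial_\theta)=\varepsilon/H$. So cylinders and pages are punctured curves of finite energy.

Let $u_0$ be the page over $\{y_0\}\times P_0$. It is planar, with ends $\gamma_x,\gamma_{m_2},\dots,\gamma_{m_k}$.

## 5. Uniqueness, regularity and signs

**Proposition 3.** *Let $u:S\to\mathbb R\times M$ be a nonconstant connected finite-energy curve, of any genus, whose positive ends have total period at most $A$. Then $u$ is a branched cover of a cylinder or a page.*

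*Proof.* We have $u^*d\lambda\ge0$ and $u^*\lambda=-da\circ j_S$. Stokes' theorem therefore gives
$$\int_Su^*d\lambda\le A,\qquad\int_{S_c}|da|=\int_{S_c}u^*\lambda\le A.\tag{7}$$
It also shows that every end has period at most $A<T$, so every end covers some $\gamma_p$.

*The curve stays in $\mathbb R\times N'$.* Over the interior of a free paper, the projection of $u$ to $P$ is holomorphic and proper. Since $S$ is connected and noncompact, this projection is not constant on any component of its domain. So it is onto if its domain is nonempty. As $u^*d\alpha\ge0$, this would give $\int u^*d\lambda\ge1>A$. Hence $u$ misses the interiors of the free papers, which separate $N'$ from $M\setminus N$.

*The curve is tangent to the foliation.* Put $v=\pi\circ u$ and $\kappa=\omega(\nabla H,\cdot)$. By (6), $\sigma=dv+\nabla H\,da$ is complex linear. So (1) reads
$$f^2\,d\mathrm{area}=d(v^*\mu)+da\wedge v^*\kappa .$$
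At each end $v$ converges in $C^1$ to a constant, so $\int_{S_c}v^*\mu\to0$.

We check hypothesis 3 of Lemma 1. Let $L$ be the length of $v|_C$. If $L$ is below a fixed threshold, the loop cannot cross a collar. It then lies in one $V_i$, or in one cylinder $[-r_0,1]\times Y$ once the adjacent collars are identified. There it lies in one of finitely many convex charts. Subtracting from $\kappa$ the constant form that agrees with it at one point of the loop gives $|\int_Cv^*\kappa|\le KL^2$. Above the threshold, the same bound follows from $|\int_Cv^*\kappa|\le L\sup|\kappa|$.

By (7) and Lemma 1, $\sigma=\nu\circ du$ vanishes. So $u$ maps into a leaf. A nonconstant proper holomorphic map has open and closed image. Hence the leaf has no boundary and $u$ is a branched cover of it. ∎

We next use a standard fact, valid in all dimensions [We1, §3]. An immersed curve has the same index as its normal Cauchy–Riemann operator $D^N$, and it is regular exactly when $D^N$ is onto.

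**Proposition 4.** *Every cylinder is regular, of index $\operatorname{ind}p_--\operatorname{ind}p_+$. The page $u_0$ is regular, of index 1.*

*Proof.* The map $\nu$ identifies the normal bundle of a leaf with the pullback under $\pi$ of the tangent bundle of the target. The leaf projects to one trajectory, or to $k$ trajectories with a common initial segment. Trivialize this bundle by parallel transport along them, for a fixed Hermitian connection that agrees on the branches.

In this frame the linearized flow of $-\nabla H$ reads $d\zeta/da=B\zeta$, with $\|B\|\le K$. As a function on the leaf, $B$ is locally constant on the levels of $a$.

Neighbouring leaves give local sections in $\ker D^N$. These sections satisfy $d\zeta=B\zeta\,da$ and span the normal bundle over $\mathbb R$. By the Leibniz rule,
$$D^N\zeta=(d\zeta-B\zeta\,da)^{0,1}.$$
Elements of $\ker D^N$ decay exponentially, together with their derivatives. So (7) and Corollary 2 show that they satisfy $d\zeta=B\zeta\,da$. In other words, they are decaying solutions of the linearized gradient flow.

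By Riemann–Roch, the index is $n\chi(S)+\sum_+\mathrm{CZ}-\sum_-\mathrm{CZ}$, the sums being over the positive and the negative ends.

For a cylinder, (4) gives index $\operatorname{ind}p_--\operatorname{ind}p_+$. By the Morse–Smale condition this is also the dimension of the space of decaying solutions. So $D^N$ is onto.

For $u_0$ the index is
$$n(2-k)+(1-n)+(k-1)n=1 .$$
A solution of $d\zeta=B\zeta\,da$ is determined by its restriction to the end at $\gamma_x$. The decaying solutions there form a line, because $x$ has index $2n-1$. Hence $\dim\ker D^N\le1$, and $D^N$ is onto. ∎

**Proposition 5.** *Let $i\ge2$ and let $p\in V_i$ have index 1. Up to translation there are exactly two cylinders with negative end $\gamma_p$ and positive end $\gamma_{m_i}$. They have opposite signs, and the same class modulo $\ker\Omega$.*

*Proof.* By (M1) and (M3), both trajectories $\ell_0,\ell_1$ leaving $p$ end at $m_i$. The classes of the two cylinders differ by the torus $(\ell_0-\ell_1)\times S^1$, on which $\Omega$ vanishes.

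Coherent orientations vary continuously in families of Cauchy–Riemann operators with fixed asymptotics [BM]. The sign of a curve compares this orientation with the one given by $\partial_a$. The linearized operators of our two cylinders are triangular with the same tangential part, so it suffices to compare their normal operators.

Choose unitary frames along $\ell_0$ and $\ell_1$ that are parallel near the ends and agree at $p$ and at $m_i$. This is possible because $U(n)$ is connected. There are finitely many such pairs of trajectories, so we still have $\|B\|\le K$. The normal operators become
$$\partial_s+i\partial_\vartheta-G_\tau(s),\qquad\tau=0,1,$$
where $G_\tau=(\varepsilon/H)B$ has norm at most $KA<1$. The matrices $G_0$ and $G_1$ have the same limits at $\pm\infty$. Interpolating linearly gives operators of index 1 for all $\tau\in[0,1]$.

Apply Corollary 2 to the function $s$, which has flux 1. It shows that each kernel consists of the decaying solutions of $\zeta'=G_\tau\zeta$. The limit $G(+\infty)$ is negative definite, and $G(-\infty)$ has exactly one positive eigenvalue. So each kernel is a line and each operator is onto.

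For a nonzero $\zeta$ in the kernel, $\zeta/|\zeta|$ converges as $s\to-\infty$ to a unit eigenvector for that positive eigenvalue. Fixing one such eigenvector orients the kernels continuously in $\tau$. Now $\partial_a$ corresponds to $\nu(\partial_a)=\nabla H=-\dot\ell$, and $\ell_0,\ell_1$ leave $p$ in opposite directions. So the two signs are opposite. ∎

## 6. Proof of Theorem C

Write $q_p$ for $q_{\gamma_p}$, and put
$$Q=q_x\,q_{m_2}\cdots q_{m_k}.$$
Its total period is at most $A<T$. Consider a connected stable building whose positive ends are among the orbits in $Q$, each occurring at most once.

The positive ends of its top level are simple and lie in distinct spines. By Proposition 3, the nonconstant components of that level are therefore distinct leaves, each covered once. Its negative ends are again simple and lie in distinct spines. By induction the same holds in every level.

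Leaves are embedded and pairwise disjoint, so nodes can only attach ghosts, which have positive genus by stability. Apart from ghosts, the building is therefore one of the following:

* **(I)** a chain of cylinders in one spine;
* **(II)** one page, with a possibly empty chain of cylinders above each of its $k$ ends.

Type I has one negative end and type II has none, so the two types lie in different moduli spaces.

*Type I contributes nothing to $DQ$.* In genus zero, Proposition 4 shows that a building of index 1 is a single regular cylinder over a trajectory with index difference 1. No such trajectory ends at $x$, which is the highest critical point of $V_1$. Those ending at $m_i$ cancel in pairs by Proposition 5.

In positive genus every building of type I carries a ghost. Rotation in $\theta$ preserves $\lambda$ and $J$ on the spine and moves the ghost, so it acts with finite stabilizers. These moduli spaces count zero by (S3).

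*Type II contributes $\hbar^{k-1}\sum_{h\ge0}n_h\hbar^h$,* where $n_h\in\Lambda$ is the count in genus $h$. We only need $n_0$.

A building of genus zero has a planar page and no ghost. No nonconstant trajectory joins a critical point to $x$, so the page itself has $\gamma_x$ as an end. By (M2), its trajectory in $V_1$ starts at $y_0$ or on $Y_1$. The paper $Y_1\times P_1$ carries no planar page, so the page is $u_0$.

No nonconstant trajectory leaves a minimum. Hence all cylinders above $u_0$ are trivial, and by stability there are none. So the compactified moduli space is the single curve $u_0$, which is regular of index 1 by Proposition 4. By (S2), $n_0=\pm z^d$, where $d$ is the class of $u_0$.

We have shown that
$$DQ=\hbar^{k-1}F,\qquad F=\pm z^d+n_1\hbar+n_2\hbar^2+\cdots\in\Lambda[[\hbar]].$$
The series $F$ is invertible, so $D(F^{-1}Q)=\hbar^{k-1}$. By (S1) this proves Theorem C. ∎

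## 7. Proof of Theorem A(2)

Enlarging $Y\times[-1,1]$ inside its completion, we may assume that the forms $\alpha_\pm$ themselves have no contractible orbits. By Gray's theorem this does not change $\xi_k$.

Use the form (2) with $\varepsilon=1$, but now take $H>0$ constant off the collars and a function of $r$ on them, equal to $e^r$ near $\partial V$. Formula (3) still holds. It gives $R=H\partial_\theta$ off the collars, $R=R_{\alpha_\pm}$ on the papers, and
$$R=e^{-r}H'(r)\,R_{\alpha_\pm}+\big(H(r)-H'(r)\big)\partial_\theta$$
on the collars. So a closed orbit is of one of two kinds.

* It winds a nonzero number of times around the circle of a spine. This circle is nonseparating in $\Sigma$ because $k\ge2$, so the orbit is nonzero in $H_1(\Sigma)$.
* It is homotopic to $\gamma\times\{\mathrm{pt}\}$ for a closed orbit $\gamma$ of $\alpha_\pm$, which is noncontractible in $Y$.

Hence $\xi_k$ is hypertight. It is tight because every contact form for an overtwisted structure has a contractible orbit [Ho, AH, BEM].

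Finally, suppose that 1 is exact for a nondegenerate form $\lambda_0$. Then $DQ_0\equiv1\pmod\hbar$ for some $T_0$ and some $Q_0\in\mathcal A(\lambda_0,T_0)$. Scale the hypertight form to lie below $\lambda_0$, and perturb it to a nondegenerate form $\lambda'$. By Arzelà–Ascoli, a small enough perturbation has no contractible orbit of period $<T_0$.

By (S1), $DQ'\equiv1\pmod\hbar$ for some $Q'\in\mathcal A(\lambda',T_0)$. By (S2), this constant term requires a genus zero building with no negative end and one positive end of period $<T_0$. Such a building contracts its positive orbit, a contradiction. So $AT>0$. ∎
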